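\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[A short proof of the CLT for random interval homeomorphisms]{A short proof of the Central Limit Theorem for random interval homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central limit theorem of Czudek and Szarek for random homeomorphisms of the interval is derived from one elementary inequality for the inverse maps. The same inequality yields unique ergodicity and exponential synchronization in mean.
\end{abstract}

\maketitle

\section{Introduction}

Apply finitely many increasing homeomorphisms of $[0,1]$ in a random order, and suppose that both endpoints repel on average. Unique ergodicity of the resulting Markov chain on $(0,1)$ was established, in increasing generality, by L.~Alsed\`a and M.~Misiurewicz \cite{AM}, M.~Gharaei and A.~J.~Homburg \cite{GH}, and D.~Malicet \cite{Mal}. K.~Czudek and T.~Szarek \cite{CS} then proved the central limit theorem for Lipschitz observables and every starting point in $(0,1)$. Their argument combines Malicet's local contraction theorem, estimates of excursions towards the endpoints, a decomposition of random words into blocks, and the Maxwell--Woodroofe theorem \cite{MW}. For $C^2$ diffeomorphisms more is now known: Czudek \cite{Cz} obtained exponential synchronization in mean, and P.~G.~Barrientos and D.~Malicet \cite{BM} a spectral gap. Both papers rely on the negativity of the Lyapunov exponent of the invariant measure, and hence on derivatives inside the interval.

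The purpose of this note is to prove the theorem of \cite{CS}, under its original assumptions, without any of these tools. Instead of following the distance between two trajectories, we fix a point $t$ and ask whether it separates them at time $n$. This happens exactly when the preimage of $t$ separates the starting points. The endpoints attract the inverse maps, so this event is exponentially unlikely, uniformly in $t$. Integration over $t$ shows that the expected distance between the trajectories decays exponentially, and the theorem follows. Apart from basic facts on Markov chains, the only result we quote in its proof is the classical central limit theorem for martingales.

Several ingredients have a history. Passing to the inverse maps is an instance of D.~Siegmund's duality \cite{Sie}; A.~Gordenko \cite{Gor} used it to classify random homeomorphisms of the line and to describe their invariant measures. The truncated power function in Lemma~\ref{L:contraction} comes from the existence proof in \cite{GH} and \cite[Lemma 1]{CS}, where it defines an invariant class of measures. Our observation is that the same function is strictly contracted after finitely many steps, and that this fact alone suffices. Contraction of distribution functions goes back to L.~Dubins and D.~Freedman \cite{DF}. Their splitting condition and its variants lead to central limit theorems \cite{BL, MS} and, through an integration over $t$ similar to ours, to synchronization \cite{DM, MS}. That condition fails here, because all our maps are onto. Rates of convergence for order-preserving chains can also be obtained by coupling (see \cite{BS, KS}).

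Section 2 fixes the notation. Section 3 contains the basic inequality and deduces from it the existence and uniqueness of the invariant measure. Synchronization is proved in Section 4, and the central limit theorem in Section 5.

\section{Notation}

We work in the setting of \cite{CS}.

\begin{df}
Let $f_1,\ldots,f_N$ be increasing homeomorphisms of $[0,1]$ that are $C^1$ near $0$ and $1$, and let $p_1,\ldots,p_N$ be positive numbers with sum $1$. The iterated function system $(f_1,\ldots,f_N;p_1,\ldots,p_N)$ is admissible if
\begin{enumerate}
\item[(A1)] every $x\in(0,1)$ satisfies $f_i(x)<x<f_j(x)$ for some $i,j$;
\item[(A2)] for $e=0$ and $e=1$, all $f_i'(e)$ are positive and $\sum_{i=1}^N p_i\log f_i'(e)>0$.
\end{enumerate}
\end{df}

An admissible system is fixed from now on. Let $i_1,i_2,\ldots$ be independent random indices with $\Prob(i_n=i)=p_i$. Given a point $\xi\in(0,1)$, possibly random but independent of $(i_n)$, put
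$$
X_0^\xi=\xi,\qquad X_n^\xi=f_{i_n}(X_{n-1}^\xi)\quad\text{for $n\ge1$}.
$$
Thus all our Markov chains are driven by the same indices.

We write $\mathcal M_1((0,1))$ for the set of Borel probability measures on $[0,1]$ that give no mass to $\{0,1\}$. Three operators will be used, one on measures and two on functions:
$$
P\mu=\sum_{i=1}^N p_i\,\mu\circ f_i^{-1},\qquad
U\varphi=\sum_{i=1}^N p_i\,\varphi\circ f_i,\qquad
Qh=\sum_{i=1}^N p_i\,h\circ f_i^{-1}.
$$
If $\xi$ has law $\mu$, then $X_n^\xi$ has law $P^n\mu$, and $\mu$ is called \emph{invariant} if $P\mu=\mu$. Moreover, $U^n\varphi(x)=\E\varphi(X_n^x)$. The operator $Q$ is positive, fixes constants, and preserves continuity and monotonicity.

Let $F_\mu(t)=\mu([0,t])$ be the distribution function of $\mu$. Since $f_i(x)\le t$ if and only if $x\le f_i^{-1}(t)$, we have
\begin{equation}\label{E:duality}
F_{P\mu}=QF_\mu .
\end{equation}
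Finally, set $d(t)=\min\{t,1-t\}$, and for $M,\alpha>0$ let $\mathcal P_{M,\alpha}$ consist of the measures $\mu\in\mathcal M_1((0,1))$ such that
$$
F_\mu(t)\le Mt^\alpha\quad\text{and}\quad 1-F_\mu(t)\le M(1-t)^\alpha\qquad\text{for $t\in[0,1]$}.
$$
Note that $\delta_x\in\mathcal P_{M,\alpha}$ whenever $x\in(0,1)$ and $M\ge d(x)^{-\alpha}$.

\section{Invariant measures}

The whole paper rests on the following inequality.

\begin{lem}\label{L:contraction}
There are $\alpha,q\in(0,1)$ and $C>0$ such that
$$
Q^n(d^\alpha)\le Cq^n d^\alpha\qquad\text{on $[0,1]$, for all $n\ge0$}.
$$
\end{lem}

\begin{proof}
For $e=0,1$ the function $\alpha\mapsto\sum_i p_if_i'(e)^{-\alpha}$ equals $1$ at $\alpha=0$ and, by (A2), has a negative derivative there. Fix $\alpha,\theta\in(0,1)$ for which both sums are less than $\theta$. Since $d(f_i^{-1}(t))/d(t)\to1/f_i'(e)$ as $t\to e$, there is $\varepsilon\in(0,\frac12)$ such that $Q(d^\alpha)\le\theta d^\alpha$ on $\{d\le\varepsilon\}$. Put
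$$
w=\min\{1,(d/\varepsilon)^\alpha\}.
$$
On $\{d\le\varepsilon\}$ we have $Qw\le\varepsilon^{-\alpha}Q(d^\alpha)\le\theta w$, and elsewhere $Qw\le1=w$. Hence $1\ge w\ge Qw\ge Q^2w\ge\cdots$.

The sets $Z_n=\{Q^nw=1\}$ are therefore compact, decreasing, and contained in $(0,1)$. If $t\in Z_{n+1}$, then $f_i^{-1}(t)\in Z_n$ for all $i$, because an average of numbers not exceeding $1$ equals $1$ only if all of them do. So $\bigcap_n Z_n$ is mapped into itself by every $f_i^{-1}$. By (A1) it cannot have a smallest point, so it is empty. Consequently $Z_m=\emptyset$ for some $m\ge1$, and
$$
\rho:=\max\big\{\theta,\ \max_{[0,1]}Q^mw\big\}<1 .
$$
Now $Q^mw\le Qw\le\rho w$ on $\{d\le\varepsilon\}$, and $Q^mw\le\rho=\rho w$ elsewhere. Thus $Q^nw\le\rho^{\lfloor n/m\rfloor}w$ for all $n$. As $d^\alpha\le w\le\varepsilon^{-\alpha}d^\alpha$, the lemma holds with $q=\rho^{1/m}$ and $C=\varepsilon^{-\alpha}/\rho$.
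\end{proof}

The constants $\alpha,q,C$ keep this meaning below. The next statement is known (see \cite[Section 3]{CS}). We prove it to keep the argument self-contained.

\begin{thr}\label{T:invariant}
The operator $P$ has exactly one invariant measure $\mu_*\in\mathcal M_1((0,1))$. This measure has no atoms and belongs to $\mathcal P_{M,\alpha}$ for some $M$. Moreover, $F_{P^n\mu}\to F_{\mu_*}$ uniformly for every $\mu\in\mathcal M_1((0,1))$.
\end{thr}

\begin{proof}
{\bf Existence.} Let $G(t)=t$. The maps $f_i^{-1}$ fix both endpoints and are differentiable there, so $|QG-G|\le Kd\le Kd^\alpha$ for some $K$. By Lemma~\ref{L:contraction},
$$
|Q^{n+1}G-Q^nG|\le KCq^nd^\alpha .
$$
Hence $Q^nG$ converges uniformly to a continuous nondecreasing function $F$ with $QF=F$ and $|F-G|\le KC(1-q)^{-1}d^\alpha$. It follows that $F$ is the distribution function of an atomless measure $\mu_*\in\mathcal P_{M,\alpha}$, where $M=1+KC(1-q)^{-1}$. By \eqref{E:duality}, $\mu_*$ is invariant.

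{\bf Stability and uniqueness.} Let $\mu\in\mathcal M_1((0,1))$ and $\delta>0$. The bounded function $F_\mu-F$ vanishes at $0$ and $1$ and is continuous at these points, so $|F_\mu-F|\le\delta+K_\delta d^\alpha$ for some $K_\delta$. By \eqref{E:duality} and Lemma~\ref{L:contraction},
$$
|F_{P^n\mu}-F|=|Q^n(F_\mu-F)|\le\delta+K_\delta Cq^n .
$$
This proves the uniform convergence. For invariant $\mu$ it gives $\mu=\mu_*$.
\end{proof}

\section{An auxiliary result}

We now turn Lemma~\ref{L:contraction} into an estimate for two trajectories.

\begin{lem}\label{L:sync}
Let the pair $(\xi,\eta)$ be independent of $(i_n)$, and let the laws of $\xi$ and $\eta$ belong to $\mathcal P_{M,\alpha}$. Then
$$
\E|X_n^\xi-X_n^\eta|\le2MCq^n\qquad\text{for all $n\ge0$}.
$$
\end{lem}

\begin{proof}
Consider the probability that $t$ separates the two trajectories at time $n$:
$$
h_n(t)=\E\big|\one_{\{X_n^\xi\le t\}}-\one_{\{X_n^\eta\le t\}}\big| .
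$$
Conditioning on $i_n$, which is independent of $(X_{n-1}^\xi,X_{n-1}^\eta)$, we get $h_n=Qh_{n-1}$. Furthermore, $h_0(t)$ is at most $\Prob(\xi\le t)+\Prob(\eta\le t)$ and also at most $\Prob(\xi>t)+\Prob(\eta>t)$, so $h_0\le2Md^\alpha$. Fubini's theorem and Lemma~\ref{L:contraction} give
\[
\E|X_n^\xi-X_n^\eta|=\int_0^1h_n(t)\,\dd t=\int_0^1Q^nh_0(t)\,\dd t\le2MCq^n .\qedhere
\]
\end{proof}

For deterministic $\xi$ and $\eta$ this is \cite[Theorem 1]{Cz} with the $C^2$ assumption removed.

\section{The proof of the Central Limit Theorem}

In \cite{CS} the convergence of the series $\sum_nU^n\varphi$ was left undecided, which is why the Maxwell--Woodroofe theorem was needed there. Lemma~\ref{L:sync} shows that the series converges geometrically in $L^2(\mu_*)$. We may therefore use the simplest martingale approximation, that of M.~Gordin and B.~Lif\v{s}ic \cite{GL}. We shall quote two standard facts.

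\begin{enumerate}
\item[(F1)] If a Markov kernel has a unique invariant probability measure, then the stationary chain is ergodic \cite[Section 5.2]{DMPS}.
\item[(F2)] If $(D_k)_{k\ge1}$ is a stationary ergodic sequence of martingale differences with $\E D_1^2=\sigma^2<\infty$, then $n^{-1/2}(D_1+\cdots+D_n)\Rightarrow\mathcal N(0,\sigma^2)$ \cite{Bil61, Ibr}.
\end{enumerate}
Here $\Rightarrow$ stands for convergence in distribution, and $\mathcal N(0,0)=\delta_0$.

\begin{thr}[Central Limit Theorem]\label{T:CLT}
Consider an admissible iterated function system with invariant measure $\mu_*\in\mathcal M_1((0,1))$, and let $\varphi:[0,1]\to\mathbb R$ be a Lipschitz function with $\int\varphi\,\dd\mu_*=0$. Let $(X_n)$ be the chain with initial distribution $\mu_*$, and put $S_n=\varphi(X_0)+\cdots+\varphi(X_n)$. Then the limit
$$
\sigma^2=\lim_{n\to\infty}\frac{\E S_n^2}{n}
$$
exists and is finite, and $S_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$. For every $x\in(0,1)$ both assertions hold, with the same $\sigma$, for $S_n^x=\varphi(X_0^x)+\cdots+\varphi(X_n^x)$.
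\end{thr}

\begin{proof}
Let $X_n=X_n^\xi$, where $\xi$ has law $\mu_*$. Let $\eta$ be either a point $x\in(0,1)$ or a copy of $\xi$ independent of $\xi$ and $(i_n)$. In both cases Lemma~\ref{L:sync} applies with a suitable $M$, by Theorem~\ref{T:invariant}. Denote by $L$ the Lipschitz constant of $\varphi$ and by $\|\cdot\|_2$ the norm in $L^2(\Prob)$. Since $|X_n-X_n^\eta|\le1$, we obtain
\begin{equation}\label{E:summable}
\sum_{n=0}^\infty\|\varphi(X_n)-\varphi(X_n^\eta)\|_2\le L\sum_{n=0}^\infty(2MCq^n)^{1/2}<\infty .
\end{equation}
We use this once for each choice of $\eta$.

First let $\eta$ be the independent copy. Then $\E[\varphi(X_n^\eta)\mid\xi]=\int\varphi\,\dd\mu_*=0$, so
$$
U^n\varphi(\xi)=\E\big[\varphi(X_n)-\varphi(X_n^\eta)\mid\xi\big].
$$
By Jensen's inequality and \eqref{E:summable}, the series $\psi=\sum_{n\ge0}U^n\varphi$ converges in $L^2(\mu_*)$. As $\mu_*$ is invariant, $U$ is a contraction of $L^2(\mu_*)$, and hence $\varphi=\psi-U\psi$. Put
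$$
D_k=\psi(X_k)-U\psi(X_{k-1}),\qquad Y_n=D_1+\cdots+D_n,\qquad\sigma^2=\E D_1^2 .
$$
By the Markov property the $D_k$ are square integrable martingale differences. They form a stationary ergodic sequence, by Theorem~\ref{T:invariant} and (F1) applied on the state space $(0,1)$. Orthogonality and (F2) give
\begin{equation}\label{E:martingale}
\|Y_n\|_2=\sigma\sqrt n\qquad\text{and}\qquad Y_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2).
\end{equation}
Summing the identity $\varphi=\psi-U\psi$ along the trajectory, we find that almost surely
\begin{equation}\label{E:telescope}
S_n-Y_n=\psi(X_0)-U\psi(X_n).
\end{equation}
In particular $\sup_n\|S_n-Y_n\|_2\le2\|\psi\|_{L^2(\mu_*)}$.

Next let $\eta=x$. Then \eqref{E:summable} gives $\sup_n\|S_n^x-S_n\|_2<\infty$.

Thus both $S_n/\sqrt n$ and $S_n^x/\sqrt n$ differ from $Y_n/\sqrt n$ by terms tending to $0$ in $L^2(\Prob)$. All assertions now follow from \eqref{E:martingale}.
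\end{proof}

The same approximation gives two further limit theorems. The first is stated in \cite{CS} for $\mu_*$-almost every starting point, and the second is the subject of \cite{CSW}.

\begin{cor}
In the setting of Theorem~\ref{T:CLT}, let $T_n=S_n$ or $T_n=S_n^x$ with an arbitrary $x\in(0,1)$. Then
\begin{itemize}
\item[(i)] $(n^{-1/2}T_{\lfloor nt\rfloor})_{0\le t\le1}\Rightarrow\sigma W$ in $D[0,1]$, where $W$ is a standard Brownian motion;
\item[(ii)] $\limsup_{n\to\infty}T_n/\sqrt{2n\log\log n}=\sigma$ almost surely.
\end{itemize}
\end{cor}

\begin{proof}
Under the hypotheses of (F2), both statements hold for $Y_n=D_1+\cdots+D_n$ (with $Y_0=0$), by \cite[Theorem 23.1]{Bil68} and \cite{Sto}; the case $\sigma=0$ is trivial. The variables $U\psi(X_n)$ are identically distributed and square integrable, so $U\psi(X_n)=o(\sqrt n)$ almost surely, by the Borel--Cantelli lemma. By \eqref{E:summable}, $\sup_n|S_n^x-S_n|$ is almost surely finite. Together with \eqref{E:telescope} this shows that $\max_{k\le n}|T_k-Y_k|=o(\sqrt n)$ almost surely, and both statements pass from $Y_n$ to $T_n$.
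\end{proof}

\begin{rem}
Of the $C^1$ assumption we used only differentiability at the two points $0$ and $1$. The observable $\varphi$ may be H\"older continuous with any exponent $\beta\in(0,1]$: it suffices to replace the power $1/2$ in \eqref{E:summable} by $\beta/2$.
\end{rem}

\end{document}
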